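\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\boldsymbol{d^\nabla}}
\newcommand{\sd}{\mathfrak{d}^{\boldsymbol{\nabla}}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bO}{\boldsymbol{\Omega^\nabla}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{A Short Convergence Proof for the\\ Discrete Exterior Calculus of Bundle-valued Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

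\begin{document}
\maketitle

\begin{abstract}
Discrete exterior calculus owes much of its usefulness to Stokes' theorem, which makes its derivative exact on integrated forms. For forms with values in a curved vector bundle, exactness has to give way to an error estimate. Braune, Tong, Gay-Balmaz and Desbrun proved that averaging a one-sided discrete exterior covariant derivative over all vertex orderings yields an error of $\Oh(h^{\ell+3})$ for $\ell$-forms on a simplex of diameter $h$. Their argument compares several frame fields on each face through expansions of discrete curvatures. In this work, we give a short proof of their theorem that uses one frame field and no curvature. In the frame propagated from the barycenter, parallel transport is the identity plus an alternating bilinear term, up to third order, and this term averages out. The same computation proves the estimate for endomorphism-valued forms, which they stated without proof.
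\end{abstract}

\section{Introduction}

Discrete Exterior Calculus~\cite{Hirani} and Finite Element Exterior Calculus~\cite{Arnold} represent a scalar-valued form by its integrals over the simplices of a mesh. The exterior derivative then becomes the coboundary operator, with no error at all. When the form takes its values in a vector bundle, these values must be carried to a common fiber before they can be added, and the result depends on the paths used. Berwick-Evans, Hirani and Schubel~\cite{BHS} developed a combinatorial calculus for this setting, with a one-sided exterior covariant derivative and exact Bianchi identities akin to those of synthetic differential geometry~\cite{KockBianchi}. Christiansen and Hu~\cite{CH} gave a related construction with one fiber per cell, and Christiansen and Halvorsen~\cite{CHal} proved the consistency of a simplicial Yang--Mills action.

The link between the one-sided operator and its smooth counterpart was made by Braune, Tong, Gay-Balmaz and Desbrun~\cite{BTGD}. They discretize forms by integration in parallel-propagated frames, and they average the one-sided operator over all orderings of the vertices. Their main convergence result~\cite[Thm.~5.9]{BTGD} states that the averaged operator has error $\Oh(h^{\ell+3})$ on $\ell$-forms. This is one order better than the one-sided operator, and enough for two consecutive derivatives to converge. Their proof, the only one we know of, splits the sum over permutations twice and compares, on each face, the frames issued from the vertices and from the barycenter. Each comparison produces the discrete curvature of an auxiliary triangle, which is then related to the smooth curvature through a separate retraction argument~\cite[Sec.~4.5]{BTGD}.

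This paper proves the same theorem, in every degree and for every connection, without these comparisons. We write the discrete operator as a mean of transports along three-segment paths (Lemma~\ref{lem:order}) and evaluate it in a single frame, where every transport has the form $I+B(x,y)+\Oh(h^3)$ with $B$ bilinear and alternating (Lemma~\ref{lem:B}). Taking the mean then shows that the operator is the ordinary coboundary up to the required error, and Stokes' theorem concludes (Theorem~\ref{thm:main}). These three short steps form the whole proof; the rest of Sec.~\ref{sec:conv} collects by-products.

Several ingredients are borrowed. The operators, the barycentric frame, and the cancellation of linear terms at barycenters all appear in~\cite{BTGD}; in particular, we bound the term $\int_s\omega\wedge\alpha$ as in their Theorem~5.7. The frame is the classical radial, or Fock--Schwinger, gauge. Lemma~\ref{lem:B} is a form of the standard expansion of small holonomies, and we prove it by the principle, familiar from the work of Kock~\cite{KockSDG} and Breen and Messing~\cite{BM}, that a function of small simplices which vanishes on degenerate ones is alternating to leading order. Our contribution is the evaluation of the discrete operator itself in this one frame.

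\section{Smooth Connections over a Simplex}

We start with the smooth objects involved, and with the one fact about parallel transport that we need.

\subsection{Preliminaries}
\label{sec:prelim}

\paragraph{Connection.}
Let $E\to M$ be a vector bundle of rank $r$ with a connection $\nabla$, not necessarily compatible with a metric. In a local frame, $\nabla$ is given by a matrix-valued $1$-form $\omega$, and $d^\nabla\alpha=d\alpha+\omega\wedge\alpha$ for $\alpha\in\Omega^\ell(M,E)$. A change of frame that turns the components $\alpha$ into $A\alpha$ turns $\omega$ into $A\omega A^{-1}-dA\,A^{-1}$.

\paragraph{Simplicial regions.}
A simplicial region $s\subset M$ is the image of an oriented Euclidean simplex under a given diffeomorphism. Its vertices, faces, barycenters and segments are the images of those of the simplex. Pulling back the bundle, we identify $s$ with this simplex, whose diameter we denote by $h\le1$. We write $c_\tau$ for the barycenter of a face $\tau$, and we \emph{place the origin at the barycenter $c$ of $s$}. A sum over $m\in\partial s$ runs over the faces of codimension one, with their boundary orientations.

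\paragraph{Parallel transport.}
For $x,y\in s$, let $R_{x,y}\colon E_y\to E_x$ be the parallel transport along the segment joining them. In a frame, it is the value at $t=1$ of the solution of
\begin{equation}\label{eq:ode}
\dot R=R\;\omega_{x+t(y-x)}(y-x),\qquad R(0)=I.
\end{equation}
Note that $R_{x,x}=I$ and $R_{x,y}R_{y,x}=I$.

\paragraph{Orders of magnitude.}
As in~\cite{BTGD}, Taylor remainders are taken in the coordinates of the simplex. Precisely, if the coefficients of $\omega$ and of the form being differentiated have $C^3$ norm at most $\Lambda$ in some frame over $s$, then the constants in $\Oh(\cdot)$ depend only on $\Lambda$, $r$ and $\dim s$. They do not depend on the shape of $s$. For smooth data, one $\Lambda$ serves for all straight simplices in a compact part of a trivializing chart, and for all curved ones there whose parametrizations are uniformly bounded in $C^4$. Differentiating Eq.~\eqref{eq:ode} in $(x,y)$ and applying Gronwall's inequality shows that $R_{x,y}$ is bounded in $C^3(s\times s)$.

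\paragraph{Barycenter rule.}
If $\tau$ is a $j$-simplex of diameter at most $h$ and $f\in C^2(\tau)$, then
\begin{equation}\label{eq:bary}
f(c_\tau)=0\quad\Longrightarrow\quad \Bigl|\int_\tau f\,\Bigr|\le h^{j+2}\sup_\tau\|D^2f\|,
\end{equation}
because the linear term of the Taylor expansion at $c_\tau$ has integral zero. We apply this rule to a $j$-form through its coefficient with respect to the volume form of $\tau$.

\subsection{The barycentric frame field}

\begin{definition}[Barycentric Frame]
The barycentric frame of $s$ is obtained by transporting the frame at $c$ along the segments issued from $c$. It corresponds to the change of frame $A(p)=R_{c,p}$.
\end{definition}

The transport matrices in this frame are $R_{c,x}R_{x,y}R_{y,c}$, so they are still bounded in $C^3$, while the new $\omega$ and $\alpha$ are bounded in $C^2$. \emph{From now on we compute in this frame}, keeping the same letters. By construction,
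\begin{equation}\label{eq:radial}
R_{x,0}=R_{0,y}=I\qquad\text{and}\qquad \omega_c=0,
\end{equation}
where the last identity follows by differentiating $R_{0,y}=I$ at $y=0$.

\begin{lemma}[Transport is bilinear to leading order]\label{lem:B}
There is a matrix-valued alternating bilinear map $B$, of norm $\Oh(1)$, such that
\[
R_{x,y}=I+B(x,y)+\Oh(h^3)\qquad\text{for all }x,y\in s.
\]
In particular, $R_{x,y}=I+\Oh(h^2)$.
\end{lemma}

\begin{proof}
Let $B$ be the Taylor polynomial of degree two of $R_{x,y}-I$ at $(0,0)$. This function vanishes when $x=0$, when $y=0$, and when $x=y$, hence so does $B$. The first two conditions leave only the monomials $x_iy_j$, so $B$ is bilinear. The third says that it is alternating.
\end{proof}

\section{Discrete Bundle-valued Exterior Calculus}

We now recall the discrete operators of~\cite{BHS,BTGD}, and rewrite them without signs.

\subsection{Discrete forms and their derivatives}

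A discrete $\ell$-form $\ba$ assigns a vector $\ba(\tau,v)\in E_v$ to each oriented $\ell$-simplex $\tau$ and each vertex $v$ of $\tau$, and changes sign with the orientation of $\tau$. The discretization of a smooth form $\alpha\in\Omega^\ell(M,E)$ is
\begin{equation}\label{eq:derham}
\ba(\tau,v)=\int_\tau R_{v,p}\,\alpha,
\end{equation}
where $p$ always denotes the point of integration. The discrete connection consists of the transports between vertices.

An \emph{ordering} of $s=[v_0,\dots,v_{\ell+1}]$ is a permutation $\pi$ of its vertices, and we write $\pi s=[v_{\pi(0)},\dots,v_{\pi(\ell+1)}]$. Brackets $\mean{\cdot}$ denote the mean over all orderings.

\begin{definition}[Discrete Exterior Covariant Derivatives]
The sided derivative of a discrete $\ell$-form $\ba$ is
\begin{equation}\label{eq:sided}
\sd\ba(s,v_0)=R_{v_0,v_1}\,\ba([v_1,\dots,v_{\ell+1}],v_1)+\sum_{i=1}^{\ell+1}(-1)^i\,\ba([v_0,\dots,\hat v_i,\dots,v_{\ell+1}],v_0).
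\end{equation}
Its discrete exterior covariant derivative at a vertex $v$ of $s$ is the alternation
\[
\bd\ba(s,v)=\mean{\sgn(\pi)\,R_{v,v_{\pi(0)}}\,\sd\ba(\pi s,v_{\pi(0)})}.
\]
\end{definition}

\subsection{The derivative as a mean over paths}

For a given ordering, let $x$ be the \emph{first vertex of $s$}, and let $y_m$ be the \emph{first vertex of the face $m$}.

\begin{lemma}[Path formula]\label{lem:order}
For every discrete $\ell$-form $\ba$,
\[
\bd\ba(s,v)=\sum_{m\in\partial s}\mean{R_{v,x}\,R_{x,y_m}\,\ba(m,y_m)}.
\]
\end{lemma}

\begin{proof}
Write Eq.~\eqref{eq:sided} for $\pi s$ and multiply by $\sgn(\pi)$, which gives each face its orientation in $\partial s$. A face containing $x$ is evaluated at $x=y_m$. The remaining face is evaluated at the second vertex of the ordering, which is its $y_m$, and is then transported to $x$. Hence
\begin{equation}\label{eq:sidedpath}
\sgn(\pi)\,\sd\ba(\pi s,x)=\sum_{m\in\partial s}R_{x,y_m}\,\ba(m,y_m).
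\end{equation}
Apply $R_{v,x}$ and take the mean.
\end{proof}

\section{Convergence and Properties of the Discrete Operators}
\label{sec:conv}

We first prove the main theorem of~\cite{BTGD}, then derive the companion estimates from the same two lemmas.

\subsection{Convergence analysis}

\begin{theorem}[Accuracy of the alternated derivative, {\cite[Thm.~5.9]{BTGD}}]\label{thm:main}
Let $s$ be a simplicial region of dimension $\ell+1$, with $\ell\ge0$, and let $\ba$ be the discretization~\eqref{eq:derham} of $\alpha\in\Omega^\ell(M,E)$. For every vertex $v$ of $s$,
\[
\bd\ba(s,v)=R_{v,c}\int_s R_{c,p}\,d^\nabla\alpha+\Oh(h^{\ell+3}).
\]
\end{theorem}

\begin{proof}
Fix a face $m\in\partial s$, and let $u$ be the opposite vertex. Over all orderings,
\begin{equation}\label{eq:means}
\mean{x}=0,\qquad \mean{y_m}=c_m,\qquad \mean{B(x,y_m)}=0.
\end{equation}
The first two identities hold because every vertex is equally likely to come first. For the third, $y_m=x$ unless $x=u$; and the orderings with $x=u$ contribute a multiple of $B(u,c_m)$, which is zero since $u=-(\ell+1)c_m$. Lemma~\ref{lem:B} therefore gives, for $p\in m$,
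\begin{align*}
\mean{R_{v,x}R_{x,y_m}R_{y_m,p}}
&=I+\mean{B(v,x)+B(x,y_m)+B(y_m,p)}+\Oh(h^3)\\
&=I+B(c_m,p)+\Oh(h^3).
\end{align*}
Insert this in Lemma~\ref{lem:order}, and use Stokes' theorem in the form $\int_{\partial s}\alpha=\int_s d^\nabla\alpha-\int_s\omega\wedge\alpha$:
\[
\bd\ba(s,v)=\int_s d^\nabla\alpha\;-\int_s\omega\wedge\alpha\;+\sum_{m\in\partial s}\int_m B(c_m,p)\,\alpha\;+\Oh(h^{\ell+3}).
\]
By Eq.~\eqref{eq:radial}, the first term on the right is the integral in the statement. Each of the other integrands vanishes at the barycenter of its domain. The second derivatives of $\omega\wedge\alpha$ are $\Oh(1)$, on a domain of dimension $\ell+1$; those of $B(c_m,p)\,\alpha$ are $\Oh(h)$, on a domain of dimension $\ell$. By Eq.~\eqref{eq:bary}, all these integrals are $\Oh(h^{\ell+3})$.
\end{proof}

\begin{remark}[One value per simplex]
A second discretization is proposed in~\cite[Sec.~4.2]{BTGD}, namely $\ba(m,y)=R_{y,c_m}\int_m R_{c_m,p}\,\alpha$. The theorem holds for it too: in the proof, $B(y_m,p)$ becomes $B(y_m,c_m)+B(c_m,p)$, which has the same mean.
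\end{remark}

\begin{remark}[Curved simplices]
The estimate cannot be uniform over arbitrary parametrizations, so a convention such as that of Sec.~\ref{sec:prelim} is needed to give it a meaning. Take the trivial line bundle over the $(\xi,\eta)$-plane in its standard frame, with $\omega=\xi\,d\eta$ and $\alpha=d\xi$. Let $s$ be a fixed curved triangle scaled by $h$ about $(0,0)$. Transports are $1+\int\omega+\Oh(h^4)$. For an ordering with last vertex $z$, integration by parts along the edges turns Eq.~\eqref{eq:sidedpath} into $\xi(z)\int_{\partial s}\omega-\int_{\partial s}\xi\,\omega+\Oh(h^5)$. Since $d^\nabla\alpha=-\xi\,d\xi\wedge d\eta$, the error of $\bd\ba$ is
\[
\int_s(\bar\xi-\xi)\,d\xi\wedge d\eta+\Oh(h^5),
\]
where $\bar\xi$ is the mean of $\xi$ over the three vertices. This is of order $h^3$, rather than $h^4$, whenever the center of mass of $s$ does not have abscissa $\bar\xi$.
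\end{remark}

\paragraph{Sided and repeated derivatives.}
The two other convergence results proved in~\cite{BTGD} for vector-valued forms now follow from the crude bound $R_{x,y}=I+\Oh(h^2)$.

\begin{corollary}[{\cite[Thm.~5.8 and Cor.~5.11]{BTGD}}]\label{cor:dd}
Let $\ba$ be the discretization of $\alpha\in\Omega^\ell(M,E)$.
\begin{itemize}
\item[(i)] If $\dim s=\ell+1$, then $\sd\ba(s,v_0)=R_{v_0,c}\int_sR_{c,p}\,d^\nabla\alpha+\Oh(h^{\ell+2})$.
\item[(ii)] If $\dim s=\ell+2$, then $\bd\bd\ba(s,v_0)$ and $\sd\bd\ba(s,v_0)$ both equal
\[
R_{v_0,c}\int_sR_{c,p}\,d^\nabla d^\nabla\alpha+\Oh(h^{\ell+3}).
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) Replacing every transport by $I$ gives $\sd\ba(s,v_0)=\int_{\partial s}\alpha+\Oh(h^{\ell+2})$. Apply Stokes' theorem and $\omega=\Oh(h)$.

(ii) Apply Theorem~\ref{thm:main} to each face $m$ and read the result in the barycentric frame of $s$. Since $m$ has volume $\Oh(h^{\ell+1})$, we get $\bd\ba(m,y)=\int_m d^\nabla\alpha+\Oh(h^{\ell+3})$ at each vertex $y$ of $m$. For the same reason, the transports in Lemma~\ref{lem:order} and Eq.~\eqref{eq:sidedpath} can be replaced by $I$. Both quantities thus equal $\int_{\partial s}d^\nabla\alpha+\Oh(h^{\ell+3})$, and we conclude as in (i).
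\end{proof}

\subsection{Endomorphism-valued forms}

For $\beta\in\Omega^\ell(M,\operatorname{End}E)$, one has $d^\nabla\beta=d\beta+\omega\wedge\beta-(-1)^\ell\beta\wedge\omega$, and the discretization used in~\cite{BTGD} is $\bb(\tau,v,w)=\int_\tau R_{v,p}\,\beta\,R_{p,w}$. Let $x'$ and $y'_m$ be the \emph{last} vertices of $s$ and of $m$ in an ordering $\pi$. In this notation, the operators of~\cite[Sec.~4.4]{BTGD} read
\begin{align}
D_\pi:=\sgn(\pi)\,\sd\bb(\pi s,x,x')&=\sum_{m\in\partial s}R_{x,y_m}\,\bb(m,y_m,y'_m)\,R_{y'_m,x'},\label{eq:endsided}\\
\bd\bb(s,v,w)&=\mean{R_{v,x}\,D_\pi\,Q_\pi},\notag
\end{align}
with $v=v_0$ and $w=v_{\ell+1}$. Here $Q_\pi=R_{x',w}$ for even $\pi$, and $Q_\pi=R_{x',v_{\pi(\ell)}}R_{v_{\pi(\ell)},w}$ for odd $\pi$. The following estimate is stated without proof in~\cite[Rem.~5.14]{BTGD}.

\begin{theorem}[Accuracy for endomorphism-valued forms]
If $\dim s=\ell+1$, then
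\[
\bd\bb(s,v,w)=R_{v,c}\Bigl(\int_sR_{c,p}\,(d^\nabla\beta)\,R_{p,c}\Bigr)R_{c,w}+\Oh(h^{\ell+3}).
\]
\end{theorem}

\begin{proof}
All transports are $I+\Oh(h^2)$, so $D_\pi=\int_s d\beta+\Oh(h^{\ell+2})=\Oh(h^{\ell+1})$. The factors $R_{v,x}$ and $Q_\pi$ can therefore be dropped at a cost of $\Oh(h^{\ell+3})$. Reversing the orderings shows that Eq.~\eqref{eq:means} also holds for $x'$ and $y'_m$. Expanding the transports on both sides of $\beta$ by Lemma~\ref{lem:B}, we obtain
\[
\mean{D_\pi}=\int_s d\beta+\sum_{m\in\partial s}\int_m\bigl(B(c_m,p)\,\beta+\beta\,B(p,c_m)\bigr)+\Oh(h^{\ell+3}).
\]
The face integrands vanish at $c_m$, and $d^\nabla\beta-d\beta$ vanishes at $c$. Eq.~\eqref{eq:bary} concludes as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Bianchi identities}

The exact identities of~\cite{BHS,BTGD} play no role in the convergence proof, but the path formula also gives a quick way to check them. In these works, a discrete curvature is the difference of the transports $R_\gamma$ and $R_{\gamma'}$ along two edge paths with the same endpoints. On a triangle, $\bO([v_0,v_1,v_2],v_0,v_2)=R_{01}R_{12}-R_{02}$, where $R_{ij}=R_{v_i,v_j}$. The cancellation in (i) below is that of~\cite{BHS}, and the pairing in (ii) is that of~\cite[App.~A]{BTGD}.

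\begin{proposition}[Bianchi identities]
\leavevmode
\begin{itemize}
\item[(i)] On every tetrahedron, $\bd\bO=0$.
\item[(ii)] Let $\ba$ be any discrete $\ell$-form and let $\dim s=\ell+2$. Then $(\ell+3)!\,(\ell+2)!\;\bd\bd\ba(s,v)$ is a sum of terms $(R_\gamma-R_{\gamma'})\,\ba(\kappa,w)$, where $\kappa$ is an $\ell$-face of $s$, $w$ is a vertex of $\kappa$, and $\gamma,\gamma'$ are edge paths joining $v$ to $w$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For any ordering, with the vertices relabeled $0,1,2,3$, the sided derivative~\eqref{eq:endsided} of $\bO$ is
\[
R_{01}(R_{12}R_{23}-R_{13})-(R_{02}R_{23}-R_{03})+(R_{01}R_{13}-R_{03})-(R_{01}R_{12}-R_{02})R_{23}=0.
\]

(ii) Applying Lemma~\ref{lem:order} twice gives one term $R_\gamma\,\ba(\kappa,w)$ for each choice of $m\in\partial s$, of $\kappa\in\partial m$, and of orderings of $s$ and $m$. Exchange, in these choices, the two vertices of $s$ that lie outside $\kappa$. This involution fixes $w$ and replaces $m$ by the other face containing $\kappa$, which induces the opposite orientation on $\kappa$. The terms thus pair up as claimed.
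\end{proof}

\section{Conclusions and Future Work}

Seen in the frame propagated from the barycenter, the discrete exterior covariant derivative of~\cite{BTGD} is the ordinary coboundary up to an error of $\Oh(h^{\ell+3})$, and its convergence reduces to Stokes' theorem. The alternation enters the proof only through the three means of Eq.~\eqref{eq:means}, so any other averaging of paths with these means has the same order of accuracy. Finding such averages on general polytopes would be a natural way to extend the operator beyond simplices. Like the estimates they reprove, our results concern local consistency; the stability of numerical schemes built on these operators is a separate question.

\begin{thebibliography}{9}

\bibitem{Arnold}
Douglas~N. Arnold.
\newblock {\em Finite Element Exterior Calculus}.
\newblock SIAM, 2018.

\bibitem{BHS}
Daniel Berwick-Evans, Anil~N. Hirani, and Mark~D. Schubel.
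\newblock Discrete vector bundles with connection.
\newblock arXiv:2104.10277, 2021.

\bibitem{BTGD}
Theo Braune, Yiying Tong, Fran\c{c}ois Gay-Balmaz, and Mathieu Desbrun.
\newblock A discrete exterior calculus of bundle-valued forms.
\newblock arXiv:2406.05383, 2024.

\bibitem{BM}
Lawrence Breen and William Messing.
\newblock Combinatorial differential forms.
\newblock {\em Advances in Mathematics}, 164:203--282, 2001.

\bibitem{CHal}
Snorre~H. Christiansen and Tore~G. Halvorsen.
\newblock A simplicial gauge theory.
\newblock arXiv:1006.2059, 2010.

\bibitem{CH}
Snorre~H. Christiansen and Kaibo Hu.
\newblock Finite element systems for vector bundles: elasticity and curvature.
\newblock {\em Foundations of Computational Mathematics}, 23(2):545--596, 2023.

\bibitem{Hirani}
Anil~N. Hirani.
\newblock {\em Discrete Exterior Calculus}.
\newblock PhD thesis, California Institute of Technology, 2003.

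\bibitem{KockBianchi}
Anders Kock.
\newblock Combinatorics of curvature, and the Bianchi identity.
\newblock {\em Theory and Applications of Categories}, 2(7):69--89, 1996.

\bibitem{KockSDG}
Anders Kock.
\newblock {\em Synthetic Differential Geometry}, Section I.18.
\newblock Cambridge University Press, second edition, 2006.

\end{thebibliography}

\end{document}
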